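\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\bg{\bigskip}
\def\no{\noindent}
\begin{document}

\begin{center}
{\large\bf THE EXACT REACTION FORCE ON A RIGID CHARGE\\
AND THE SOURCE OF ITS RADIATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bg
\no{\bf ABSTRACT}
\bg

The force exerted on a rigid charge by its own curved field is calculated with no expansion in size, velocity or acceleration. For a non-rotating body of any shape, in any motion, the invariant radiated power is found to be $-a\cdot S$, where $S$ is the impulse that the stress force would still deliver if the acceleration $a$ were stopped. For Lorentz's spherical shell, the self-force in arbitrary relativistic motion is reduced to a single integral of an elementary function over a finite part of the past. For uniform acceleration, the Harpaz--Soker relation between stress force and radiated power is shown to hold to all orders in the radius, and two series conjectured by Steane are proved. Under a weak applied force, a shell of radius $R>2e^2/3mc^2$ has a causal motion without runaway, which becomes hyperbolic when the force becomes constant.

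\bg
\no PACS: 03.50.De, 41.60.-m

\no key words: Radiation Reaction Force, Stress Force, Schott Momentum

\bg
\no{\bf 1. Introduction}
\bg

A uniformly accelerated point charge radiates, although the reaction term in Dirac's equation vanishes. Harpaz and Soker [1],[2] proposed that the missing reaction is a stress force. The field lines of the accelerated charge are bent, their tension pulls the charge backward, and the work against this pull reproduces Larmor's power. Their calculation is made for constant acceleration, to lowest order, outside a small sphere which serves as a cutoff.

An exact treatment requires a charge of finite size. The classical model is Lorentz's electron, a shell that remains spherical in its rest frame. As far as we know, its self-force has been available only in expansions, in a linear approximation, and as a conjecture for constant acceleration. Here we obtain it in closed form for arbitrary motion. We also find an exact law, valid for every shape, that relates the stress force to the radiation.

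The model and the earlier results are described in \S 2. The general law is derived in \S 3, and the force on the shell in \S 4. We treat uniform acceleration in \S 5, the dependence on velocity in \S 6, and the equation of motion in \S 7. Our conclusions are given in \S 8.

\bg
\no{\bf 2. The Problem}
\bg

We use Gaussian units, $c=1$, and the signature $(-,+,+,+)$. In [1] the force density $E^2/4\pi R_c$, where $R_c$ is the radius of curvature of a field line, is summed outside a sphere of radius $R=\Delta t$. The sum $F$ is multiplied by the velocity $a\Delta t$ to give a power $W$:
$$F\simeq-\frac23\frac{e^2a}{R},\qquad W=-F\,aR\simeq\frac23e^2a^2. \eqno(1)$$
We ask what becomes of eq.~1 when $R$ is the radius of an actual body, $F$ is the full force of its field, and the motion is unrestricted.

For a point charge, Teitelboim [3] divided the field momentum into an emitted part and a bound part. The bound part contains the Schott momentum $-\frac23e^2a$, which pays for the radiation in hyperbolic motion (see [4]). For an extended rigid charge, Nodvik [5] calculated the first four terms of an expansion in the size. Ori and Rosenthal [6] showed that the inertial term is the electrostatic energy for every shape, and Harte [7] derived general non-perturbative laws in which the forces remain integrals over the body.

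For the shell, the terms linear in the acceleration sum to the delay force of Sommerfeld, Page and Caldirola (see [8]). The variational equation of [9] has a single delay, and differs from the one derived below. A recent treatment of rectilinear motion [10] gives the orders $R^{-1}$ and $R^0$, and notes that its exact sum is not known. For constant acceleration, Steane [11],[12] calculated two series by computer algebra up to order $R^{101}$ and conjectured their general terms; he lists them as unproved in [13].

Let the centre of the body have world line $z(\tau)$, velocity $u=\dot z$ and acceleration $a=\dot u$. We take $a$ piecewise continuous and zero for $\tau<0$. The body is rigid in Born's sense and does not rotate. Its points are therefore
$$X=z+\xi,\qquad \xi=\xi^i\ell_i,\qquad \dot\ell_i=(a\cdot\ell_i)u,\qquad \dot X=(1+a\cdot\xi)u, \eqno(2)$$
where the $\xi^i$ are constants and the $\ell_i$ are orthonormal and orthogonal to $u$. The charge element $de(\xi)$ describes either a smooth density in $|\xi|\le R$, or a uniform shell of radius $R$. We assume $R\sup|a|<1$, so that all points move forward in time. No other bound on the motion is used before \S 7.

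Let $E$ be the retarded electric self-field on the rest hyperplane $\Sigma_\tau$. On a shell, $E$ means the average of the inner and outer values. There are two natural sums:
$$F=\int E\,de,\qquad f=\int(1+a\cdot\xi)E\,de. \eqno(3)$$
We call $F$ the {\it stress force}. For the shell it is the net pull of the Maxwell stresses on the two faces, and its lowest order is the force in eq.~1. The {\it self-force} $f$ is the four-momentum received between neighbouring rest hyperplanes, per unit $\tau$. It is $f$ that enters the equation of motion [5],[12].

An extended source has no single instant of emission, so the radiated power needs a definition. Let the body {\it coast} from $\tau$ onward, that is, continue with $a=0$. Let $P(\tau)$ be the total four-momentum that then reaches infinity as radiation. The invariant radiated power is $W=-u\cdot\dot P$. After the acceleration has ended, $P$ is the momentum actually radiated. Since later emission can interfere with earlier emission, $W$ need not be positive at every instant.

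\bg
\no{\bf 3. The Solution}
\bg

We resolve the field into plane waves. With $k=(1,{\bf n})$ and $|{\bf n}|=1$, integration over the directions ${\bf n}$ gives the standard identity
$${\rm sgn}(x^0)\,\delta(x\cdot x)=-\frac1{4\pi}\int d\Omega\;\delta'(-k\cdot x). \eqno(4)$$
For each $k$ define $w=-k\cdot u>0$, $V=u/w$, and
$$h(\tau,U)=\int\delta(U+k\cdot X)\,de,\qquad
N(\tau,U)=\int_{-\infty}^{\tau}\dot V_1\,h_1\,d\tau_1. \eqno(5)$$
A subscript 1 denotes a value at the earlier time $\tau_1$. Since $k\cdot V=-1$, we have $k\cdot N=0$. The angular integrands below are homogeneous of degree $-2$ in $k$ when $U$ is scaled with $k$. Their integrals may therefore be evaluated in any Lorentz frame.

Consider first a smooth density. Each point of the body crosses $\Sigma_\tau$ exactly once, at the parameter value $\tau$. Hence the retarded potential and its first derivatives on $\Sigma_\tau$ are produced by the current with $\tau_1<\tau$. For this current, and on the future side of $\Sigma_\tau$, the retarded Green function equals twice the left side of eq.~4. From eq.~2,
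$$\int\dot X\,\delta'(U+k\cdot X)\,de=-V\,\partial_\tau h .$$
We insert this and integrate by parts in $\tau_1$. The lower limit contributes nothing, because $h_1$ vanishes at fixed $U$ for early times. The potential is thus
$$A(x)=\frac1{2\pi}\int d\Omega\,\big[Vh-N\big]_{U=-k\cdot x}. \eqno(6)$$
The first term depends only on the present position and velocity of the body. For inertial motion it is the only term, so on $\Sigma_\tau$ it always gives the Coulomb field $E_C$.

The second term is the part that bends the field lines. Its field tensor is $(2\pi)^{-1}\int d\Omega\,(k^\mu\partial_UN^\nu-k^\nu\partial_UN^\mu)$. Contracting with $u_\nu$, we find
$$E=E_C+\frac1{2\pi}\int d\Omega\;w\,\Pi\,\partial_UN,\qquad \Pi Y\equiv Y+(V\cdot Y)k. \eqno(7)$$
Note that $u\cdot\Pi Y=0$. Eq.~7 is the usual division into longitudinal and transverse fields, made in the rest frame.

Eq.~7 also holds on each side of a shell, by continuity in the radius, since a smooth spherical density is a superposition of shells. We shall see in \S 4 that $N$ is then Lipschitz, and that $\partial_UN$ can jump only at $U=-k\cdot(z\pm Ru)$, taken at $\tau$ or at a jump of $a$. The events $z\pm Ru$ are null separated from every point of the shell at that time, so they never lie on its world tube. For $x$ near the shell, the jumps therefore involve a set of directions of measure zero. Thus the last term of eq.~7 is continuous across the shell, and the differentiation below is justified by dominated convergence.

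For the coasting motion, the far potential at retarded time $U$ is $r^{-1}\int d\tau_1\int\dot X_1\,\delta(U+k\cdot X_1)\,de$. By the same integration by parts, its $U$ derivative is $N(\tau,U)/r$. Poynting's formula then gives
$$P=\frac1{4\pi}\int d\Omega\;k\int N\cdot N\,dU. \eqno(8)$$
We also define
$$S=-\frac1{2\pi}\int d\Omega\int\Pi N(\tau,-k\cdot X)\,de. \eqno(9)$$
This is the transverse vector potential summed over the charge, and $u\cdot S=0$. Differentiating, and using $\partial_\tau N=\dot Vh$ and eq.~2, we obtain
$$-\dot S=\frac1{2\pi}\int d\Omega\int de\,
\Big[(\dot V\cdot N)k+h\,\Pi\dot V+(1+a\cdot\xi)\,w\,\Pi\,\partial_UN\Big]. \eqno(10)$$

By eq.~8, the first term is $\dot P$. By eq.~7, the third is $f-f_C$, where $f_C$ is the Coulomb part of $f$. Let $d=\xi-\xi'$, let $\hat d=d/|d|$, and let $m_e=\frac12\iint de\,de'/|d|$ be the electrostatic energy. Symmetrizing in $\xi$ and $\xi'$ gives
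$$f_C=\frac12\iint\frac{\hat d\,(\hat d\cdot a)}{|d|}\,de\,de'.$$
For the shell this equals $e^2a/6R$, as does the sum formed with the average of the inner and outer fields.

We evaluate the second term of eq.~10 in the rest frame, where $\Pi\dot V=a-{\bf n}({\bf n}\cdot a)$. Since
$$\int d\Omega\;\delta({\bf n}\cdot d)\,\big[a-{\bf n}({\bf n}\cdot a)\big]=\frac{\pi}{|d|}\big[a+\hat d\,(\hat d\cdot a)\big],$$
that term equals $m_ea+f_C$. The two Coulomb forces cancel, and we are left with
$$\boxed{\;f=-\frac{d}{d\tau}\big(m_eu+S+P\big).\;} \eqno(11)$$
This is Teitelboim's division, now exact for a body of finite size.

Eq.~11 has two consequences. First, $u\cdot f=0$ and $u\cdot S=0$, so $W=u\cdot\dot S=-a\cdot S$. Second, while the body coasts, $u$ and $P$ are constant and $f=F$, so $F=-\dot S$. During coasting $N$ stays fixed, and it vanishes for $U>-k\cdot z(\tau)+Rw$. After a time $2R$ every point of the body has passed this value, and $S=0$. Hence
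$$\boxed{\;W=-a\cdot S,\qquad S(\tau)=\int_0^{2R}F_{\rm coast}(\tau+\sigma)\,d\sigma.\;} \eqno(12)$$
This is the general form of eq.~1. The product of the stress force and the cutoff time is replaced by the impulse which the bent field has still to deliver.

\bg
\no{\bf 4. The Shell in Arbitrary Motion}
\bg

The projection of a uniform shell on any axis is uniform. (The far field of this shell was studied by Pearle [14].) Therefore
$$h=\frac{e}{2Rw}\quad\hbox{for}\quad U_-<U<U_+,\qquad U_\pm=-k\cdot(z\pm Ru), \eqno(13)$$
and $h=0$ elsewhere. Since $|\dot w|\le|a|w$, both end points increase, at a rate of at least $(1-R|a|)w$. So $N$ is $e/2R$ times the integral of $\dot V/w$ over an interval of time whose ends are Lipschitz functions of $U$ and $\tau$. This gives the regularity used in \S 3.

For $U_-<U<U_+$ this interval runs from $\tau_1$ to $\tau$, where $U_+(\tau_1)=U$. Thus
$$\partial_UN\,dU=-\frac{e}{2R}\,\frac{\dot V_1}{w_1}\,d\tau_1 .$$
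The times $\tau_1<\tau$ that occur are those with $q>0$, where
$$q=U_+(\tau_1)-U_-(\tau)=-k\cdot Q,\qquad Q=z_1-z+R(u+u_1). \eqno(14)$$
The supports of $h$ and $h_1$ overlap in an interval of length $q$, so $\int hh_1dU=e^2q/4R^2ww_1$. On the circle of the shell with $-k\cdot X=U_+(\tau_1)$ we have $k\cdot\xi=Rw-q$. The mean of $a\cdot\xi$ on this circle is therefore $(k\cdot a)(Rw-q)/w^2$.

We write $\dot V=b/w^2$ and $\Pi\dot V_1=L/(ww_1^2)$, where
$$b=wa+(k\cdot a)u,\qquad L=wb_1+(u\cdot b_1)k,$$
and we abbreviate
$$\langle M\rangle=\frac{e^2}{8\pi R^2}\int_{-\infty}^{\tau}d\tau_1\int_{q>0}d\Omega\;\frac{M(k)}{w^3w_1^3}. \eqno(15)$$
Substitution in eqs.~3 and 7--9 now gives
$$\boxed{\;f=\frac{e^2a}{6R}-\Big\langle\big[w^2+(k\cdot a)(Rw-q)\big]L\Big\rangle,\;} \eqno(16)$$
$$F=-\langle w^2L\rangle,\qquad S=-\langle wqL\rangle,\qquad \dot P=\langle q\,(b\cdot b_1)\,k\rangle. \eqno(17)$$

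Only a finite part of the past contributes. Suppose that $R|a|\le\epsilon<1$, and write $q=R(w+w_1)-\int_{\tau_1}^\tau w\,d\tau'$. On each half of the interval, bound $w$ from below by using $|\dot w|\le\epsilon w/R$ and its value at the nearer end. The integral is then at least $(w+w_1)(R/\epsilon)\{1-\exp[-\epsilon(\tau-\tau_1)/2R]\}$. Hence $q>0$ requires
$$\tau-\tau_1<\frac{2R}{\epsilon}\ln\frac1{1-\epsilon}. \eqno(18)$$

It remains to integrate over the angles. Every $M$ in eqs.~16 and 17 is a homogeneous polynomial of degree four in $k$. For future timelike vectors $p$ and $p_1$, define
$$\Phi(p,p_1,Q)=\int_{k\cdot Q<0}\frac{d\Omega}{(k\cdot p)(k\cdot p_1)}.$$
Differentiating at fixed $Q$, we have
$$\int_{q>0}d\Omega\,\frac{k_\mu k_\nu k_\rho k_\sigma}{w^3w_1^3}
=\frac14\,\frac{\partial^4\Phi}{\partial p^\mu\,\partial p^\nu\,\partial p_1^\rho\,\partial p_1^\sigma}\bigg|_{p=u,\;p_1=u_1}. \eqno(19)$$
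Since $\Phi$ is homogeneous of degree $-1$ in each of $p$ and $p_1$, it suffices to find it for unit vectors. We may take $Q\ne0$, because $Q$ vanishes for at most one $\tau_1$.

Let $\cosh\chi=-p\cdot p_1$. Let $p(\lambda)$, $0\le\lambda\le\chi$, be the unit vector boosted by the rapidity $\lambda$ from $p_1$ toward $p$. Then $p''=p$, so the derivative of $\sinh\lambda/[k\cdot p(\lambda)]$ is $(k\cdot p_1)/[k\cdot p(\lambda)]^2$. This gives
$$\frac1{(k\cdot p)(k\cdot p_1)}=\frac1{\sinh\chi}\int_0^\chi\frac{d\lambda}{[k\cdot p(\lambda)]^2}.$$
In the rest frame of $p(\lambda)$, the angular integral is the solid angle of a spherical cap. It equals $2\pi(1+y/r)$, where
$$y=-p(\lambda)\cdot Q,\qquad r=\sqrt{y^2+\max(Q\cdot Q,0)}.$$

If $Q$ is timelike or null, $y/r=\pm1$ throughout. If $Q$ is spacelike, then $r\ge|y'|$, $y''=y$ and $rr'=yy'$, so that $(r\pm y')'=\pm(y/r)(r\pm y')$. Let $y_1,r_1,y_1'$ denote values at $\lambda=0$, and from now on let $y,r,y'$ denote values at $\lambda=\chi$. With $J=\int_0^\chi(y/r)\,d\lambda$, we get
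$$r+y'=(r_1+y_1')\exp J,\qquad r_1-y_1'=(r-y')\exp J.$$
We add these equations and use $y'-y_1'=(y+y_1)\tanh(\chi/2)$. In all cases the result is
$$\boxed{\;\Phi=\frac{2\pi}{\sinh\chi}\left[\chi+2\,{\rm artanh}\left(\frac{y+y_1}{r+r_1}\tanh\frac\chi2\right)\right],\;} \eqno(20)$$
with the limit understood at $\chi=0$. Eqs.~16, 19 and 20 express the self-force, for any three-dimensional motion, as one integral over $\tau_1$ with an elementary integrand. The same is true of $F$, $S$ and $\dot P$.

As a check, keep only the terms linear in $a$. In the rest frame $w=w_1=1$, $q=2R-(\tau-\tau_1)$ and $L=a_1-{\bf n}({\bf n}\cdot a_1)$. Eq.~16 becomes the known delay force [8],
$$f\simeq\frac{e^2a}{6R}-\frac{e^2}{3R^2}\int_{\tau-2R}^{\tau}a_1\,d\tau_1. \eqno(21)$$
For $R\to0$ the same values in eq.~17 give $S\to-\frac23e^2a$ and $\dot P\to\frac23e^2a^2u$. Eq.~11 then takes Dirac's form.

\bg
\no{\bf 5. Uniform Acceleration}
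\bg

Let the acceleration have constant magnitude $a$ and point along the first spatial axis of a fixed frame, and put $\epsilon=aR$. In this section $F$, $f$ and $G$ denote the components of $F$, $f$ and $\dot P$ along the unit vector $\hat a$ of the acceleration. The transverse components vanish by symmetry.

We take $z=a^{-1}(\sinh a\tau,\cosh a\tau,0,0)$ and rescale $k$ to $(\cosh\eta,\sinh\eta,\cos\phi,\sin\phi)$. This replaces $d\Omega$ by $d\eta\,d\phi$. Then
$$w=\cosh(a\tau-\eta),\qquad k\cdot\hat a=-\sinh(a\tau-\eta),\qquad b=b_1=a(\sinh\eta,\cosh\eta,0,0),$$
so $b\cdot b_1=a^2$ and $\hat a\cdot L=a$. Introduce the variables
$$v=\tanh\frac{a(\tau-\tau_1)}2,\qquad \zeta=\tanh\Big[\frac{a(\tau+\tau_1)}2-\eta\Big],$$
and let $\Gamma^{-2}=(1-v^2)(1-\zeta^2)$. The addition formulas give
$$w=\Gamma(1+v\zeta),\qquad w_1=\Gamma(1-v\zeta),\qquad k\cdot\hat a=-\Gamma(v+\zeta),$$
$$q=\frac{2\Gamma}{a}(\epsilon-v),\qquad d\tau_1\,d\eta=\frac{2\Gamma^2}{a}\,dv\,d\zeta .$$
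The domain is $0<v<\epsilon$, $|\zeta|<1$. Since $q$ increases with $\tau_1$, the results below hold as soon as the acceleration has been uniform for a time $(2/a)\,{\rm artanh}\,\epsilon$, whatever the earlier motion.

Dropping the terms odd in $\zeta$, we obtain from eq.~17
$$F=-\frac{e^2}{2R^2}\int_0^\epsilon\tilde g\,dv,\qquad
W=\frac{e^2}{R^2}\int_0^\epsilon(\epsilon-v)\,g\,dv,\qquad
G=-\frac{e^2}{R^2}\int_0^\epsilon(\epsilon-v)\,v\,g\,dv, \eqno(22)$$
where
$$g=(1-v^2)\int_{-1}^1\frac{(1-\zeta^2)\,d\zeta}{(1-v^2\zeta^2)^3},\qquad
\tilde g=(1-v^2)\int_{-1}^1\frac{(1-\zeta^2)(1+v^2\zeta^2)\,d\zeta}{(1-v^2\zeta^2)^3}.$$
In powers of $x$, the coefficients of $(1-x)^{-3}$ are $(n+1)(n+2)/2$, and those of $(1+x)(1-x)^{-3}$ are $(n+1)^2$. Also $\int_{-1}^1(1-\zeta^2)\zeta^{2n}d\zeta=4/[(2n+1)(2n+3)]$. The factor $1-v^2$ takes differences of successive coefficients. With $D_n=(2n-1)(2n+1)(2n+3)$, this leaves
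$$g=-4\sum_{n=0}^\infty\frac{(n+1)v^{2n}}{D_n},\qquad \tilde g=-4\sum_{n=0}^\infty\frac{v^{2n}}{D_n}. \eqno(23)$$
The series converge uniformly for $v\le\epsilon<1$, and may be integrated term by term.

The stress force is
$$F=\frac{2e^2a}{R}\sum_{n=0}^\infty\frac{(aR)^{2n}}{(2n-1)(2n+1)^2(2n+3)}. \eqno(24)$$
This proves the conjecture in eq.~5.11 of [11].

For the power, $\int_0^\epsilon(\epsilon-v)v^{2n}dv=\epsilon^{2n+2}/[(2n+1)(2n+2)]$. The factor $n+1$ in $g$ cancels, and the same series appears again:
$$\boxed{\;W=-F\,aR\qquad\hbox{for all}\quad 0<aR<1.\;} \eqno(25)$$
Thus the relation of Harpaz and Soker is exact, provided that $F$ is the full stress force on the shell and $\Delta t$ is the light travel time across its radius. Both sides receive the same corrections at every order:
$$W=\frac23e^2a^2\left[1-\frac{(aR)^2}{15}-\frac{(aR)^4}{175}-\dots\right]. \eqno(26)$$
All the corrections are negative. As $aR\to1$, the identity $(2n-1)(2n+3)=(2n+1)^2-4$ and partial fractions give $W\to\pi^2e^2/16R^2$. The ratio to Larmor's power therefore decreases steadily from 1 to $3\pi^2/32$.

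Finally, eq.~22 gives
$$G=\frac{2e^2}{R^2}\sum_{n=0}^\infty\frac{\epsilon^{2n+3}}{(2n+3)D_n}=-\frac29e^2a^3R+\dots \eqno(27)$$
Here $S$ is a constant multiple of $\hat a$, so $\dot S$ is parallel to $u$. Eq.~11, with $m_e=e^2/2R$, gives $f=-m_ea-G$. After a shift of the index,
$$f=\frac{e^2a}{R}\left[\frac16-2\sum_{n=0}^\infty\frac{(aR)^{2n}}{(2n-3)(2n-1)(2n+1)^2}\right]. \eqno(28)$$
This proves the conjecture in eq.~27 of [12]. Its first two terms are those found by Nodvik [5].

\bg
\no{\bf 6. Non-Zero Velocity}
\bg

Write $P=({\cal E},{\bf p})$ in a frame where the body has velocity $\boldsymbol\beta$ and Lorentz factor $\gamma$. By definition, $W=\gamma^2(d{\cal E}/dt-\boldsymbol\beta\cdot d{\bf p}/dt)$. Eq.~12 then gives, for every shape and every motion,
$$\frac{d{\cal E}}{dt}=\boldsymbol\beta\cdot\frac{d{\bf p}}{dt}-\frac{a\cdot S}{\gamma^2}. \eqno(29)$$
The first term is the work against the recoil of the radiation. The second is the contribution of the stress force.

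For the uniformly accelerated shell, $d{\cal E}/dt=W+\beta G$ and $dp/dt=\beta W+G$. The stress force therefore accounts for the fraction $W/[\gamma^2(W+\beta G)]$ of the power. When $aR\to0$ the two shares tend to $\beta^2$ and $1/\gamma^2$, as found in [1]. At finite size the shell's earlier emission still interferes with its present emission, and a recoil $-G$ remains even at zero velocity.

\bg
\no{\bf 7. Motion Under a Given Force}
\bg

So far the motion has been prescribed. Let the shell now have bare mass $m_0$ and total mass $m=m_0+m_e$. Its equation of motion is $m_0a=K+f$, where the applied force $K$ is summed in the same way as $f$ [5]. By eq.~11,
$$K=\frac{d}{d\tau}(mu+S+P). \eqno(30)$$
We prescribe the components of $K$ along the $\ell_i$ as continuous functions of $\tau$ that vanish for $\tau\le0$. We assume that
$$M\equiv m-\frac{2e^2}{3R}>0,$$
which is the stability condition of the linear theory [15]. We shall show that, for sufficiently weak $K$, the exact equation has a unique small solution for all time. This solution is causal, and it tends exponentially to hyperbolic motion if $K$ becomes constant.

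Choose units with $R=1$, and regard $a$ as the triple $a\cdot\ell_i$. Consider continuous functions on the whole line with $\sup|a|\le\epsilon\le\frac12$. By eq.~18 the memory is shorter than 3, so eq.~16 is defined for all of them. Let $e^2{\cal N}[a]$ be the difference between eq.~16 and eq.~21. The equation of motion reads
$${\cal A}a\equiv Ma+\frac{e^2}3\int_{\tau-2}^\tau a_1\,d\tau_1=K+e^2{\cal N}[a]. \eqno(31)$$

To estimate ${\cal N}$, use the frame $(u,\ell_i)$ at $\tau$, with origin $z(\tau)$. On $[\tau-3,\tau]$, the vectors $z_1$, $u_1$ and $\ell_i(\tau_1)$ solve linear differential equations with coefficients $a$. By Gronwall's inequality they are bounded and Lipschitz in $a$, in the maximum norm on this interval. Moreover $w_1\ge\exp(-3/2)$.

For each ${\bf n}$, the integrand in eq.~16 is therefore ${\cal M}a_1$, where the matrix ${\cal M}$ is Lipschitz in $a$ and equals ${\cal M}_0=1-{\bf nn}$ at $a=0$. The lower limit $\tau_*$ is the root of $q=0$. It is also Lipschitz in $a$, since $\partial q/\partial\tau_1\ge w_1/2$, and it equals $\tau-2$ at $a=0$. Now
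$${\cal N}=-\frac1{8\pi}\int d\Omega\left[\int_{\tau_*}^\tau({\cal M}-{\cal M}_0)\,a_1\,d\tau_1+\int_{\tau_*}^{\tau-2}{\cal M}_0\,a_1\,d\tau_1\right].$$
When two such expressions are subtracted, each term contains a Lipschitz difference and a factor of order $\epsilon$. Hence, with a numerical constant $C$,
$$\big|{\cal N}[a](\tau)-{\cal N}[\tilde a](\tau)\big|\le C\epsilon\max_{[\tau-3,\tau]}|a-\tilde a|,\qquad {\cal N}[0]=0. \eqno(32)$$
Applied to translates of $a$, this also shows that ${\cal N}[a]$ is continuous.

The Laplace symbol of ${\cal A}$ is $\Lambda(s)=M+e^2[1-\exp(-2s)]/3s$, and $\Lambda(0)=m>0$. Suppose that $s\Lambda(s)=0$ with ${\rm Re}\,s\ge0$. The real part of this equation forces ${\rm Re}\,s=0$ and $\exp(-2s)=1$, and the equation itself then gives $s=0$. So $\Lambda$ has no zero in the closed right half-plane. It is entire, and tends to $M$ as $|s|\to\infty$ in ${\rm Re}\,s\ge-1$. It therefore has no zero in ${\rm Re}\,s\ge-\kappa$, for some $\kappa>0$.

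The Paley--Wiener theorem ([16], Chapter 2) states the following. If $H$ is integrable on $(0,\infty)$, $M\ne0$, and $M+\hat H(s)\ne0$ for ${\rm Re}\,s\ge0$, then the inverse of $M+H*$ is $M^{-1}+\rho\,*$, with $\rho$ integrable on $(0,\infty)$. We apply it after multiplying the kernel of ${\cal A}$ by $\exp(\kappa t)$. This gives ${\cal A}^{-1}=M^{-1}+\rho\,*$, with
$$B\equiv M^{-1}+\int_0^\infty|\rho(t)|\exp(\kappa t)\,dt<\infty.$$

Choose $\epsilon\le\frac12$ so that $Be^2C\epsilon\exp(3\kappa)\le\frac12$, and let $\sup|K|\le\epsilon/2B$. By eq.~32, the map $a\mapsto{\cal A}^{-1}(K+e^2{\cal N}[a])$ is a contraction of the ball $\sup|a|\le\epsilon$ into itself. So eq.~31 has exactly one solution in this ball. Every iterate starting from zero depends only on the past of $K$, and hence so does the solution. There is no runaway and no pre-acceleration.

Suppose now that $K=K_\infty$ for $\tau\ge\tau_0$. Let $a_\infty$ be the solution for the force $K_\infty$ acting at all times. By uniqueness and symmetry, it is constant and parallel to $K_\infty$. It is the hyperbolic motion of \S 5, with $ma_\infty+G(a_\infty)=K_\infty$.

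For finite $T$, put $\|a\|_T=\sup_\tau|a(\tau)|\exp[\kappa\min(\tau,T)]$. Over a delay $t$ the weight grows by at most $\exp(\kappa t)$. Subtracting the two fixed point equations, we therefore get
$$\|a-a_\infty\|_T\le B\,\|K-K_\infty\|_T+\tfrac12\|a-a_\infty\|_T .$$
All these norms are finite, and the first term on the right is bounded independently of $T$. Letting $T\to\infty$ gives
$$|a(\tau)-a_\infty|\le{\rm const}\cdot\exp(-\kappa\tau). \eqno(33)$$
The state described by eqs.~24--28 is thus the one that the shell reaches under a weak constant force.

\bg
\no{\bf 8. Conclusions}
\bg

The stress force of the curved field determines the radiated power exactly. For every non-rotating rigid charge the power is $-a\cdot S$, where $S$ is the remaining impulse of that force. For Lorentz's shell, the self-force and the radiation in arbitrary motion follow from the single elementary function in eq.~20. In uniform acceleration, the relation $W=-FaR$ holds to all orders, and both of Steane's series for the uniform shell are correct.

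The same result joins the stress account of [1] to the Schott account of [3], because $S$ is the Schott momentum of the extended charge. It also qualifies the statement in [1] that the applied force performs the additional work. In the rest frame that force does no work, and the radiated energy is drawn at each instant from $S$. Once the acceleration has been zero for a time $2R$, $S$ vanishes, and eq.~30 shows that the applied force has supplied all the radiated energy and momentum.

Rotating and deformable bodies are not covered here. The formulas for the force and the radiation hold for all $R|a|<1$, but the existence and stability of the driven motion have been proved only for weak applied forces.

\bg
\no{\bf references}
\bg

\no [1] Harpaz, A., Soker, N., 1999, {\it The Origin of the Radiation Reaction Force}, arXiv:gr-qc/9911092.

\no [2] Harpaz, A., Soker, N., 1998, Gen. Rel. Grav., 30, 1217.

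\no [3] Teitelboim, C., 1970, Phys. Rev. D, 1, 1572.

\no [4] Gr\o n, \O., 2011, Am. J. Phys., 79, 115.

\no [5] Nodvik, J. S., 1964, Annals of Physics, 28, 225.

\no [6] Ori, A., Rosenthal, E., 2003, Phys. Rev. D, 68, 041701.

\no [7] Harte, A. I., 2009, Class. Quantum Grav., 26, 155015.

\no [8] Yaghjian, A. D., 1992, {\it Relativistic Dynamics of a Charged Sphere}, Springer (Berlin).

\no [9] Cremaschini, C., Tessarotto, M., arXiv:1201.1817.

\no [10] Vaman, G., 2023, arXiv:2301.08223.

\no [11] Steane, A. M., 2014, Proc. R. Soc. A, 470, 20130480; arXiv:1307.5011.

\no [12] Steane, A. M., 2014, arXiv:1407.5914.

\no [13] Steane, A. M., 2018, arXiv:1809.10098.

\no [14] Pearle, P., 1977, Found. Phys., 7, 931.

\no [15] Moniz, E. J., Sharp, D. H., 1977, Phys. Rev. D, 15, 2850.

\no [16] Gripenberg, G., Londen, S.-O., Staffans, O., 1990, {\it Volterra Integral and Functional Equations}, Cambridge University Press.

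\end{document}
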